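# Exact Operational Advantage of Non-Convex Quantum Resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the rate at which repeated uses of a quantum resource outperform every free device in the testing of quantum combs. The result holds for any compact free set of finite-dimensional states, measurements or channels. The rate is a robustness taken with respect to Wiener–Masani geometric means of loops of free devices. For star-shaped free sets with a full-rank center, the formula is exact up to an explicit polynomial factor for every number of uses. We also obtain the optimal winning exponent of the resource at any prescribed exponent of the free devices. Applications include a closed formula for the discord of full-rank Bell-diagonal states and a solution of a problem of Frenkel, Mosonyi, Vrana and Weiner, previously solved for commuting and two-element sets.

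## 1 Introduction

A quantifier of a quantum resource acquires physical meaning when it equals the advantage in some task [1]. For convex free sets, the generalized robustness gives the largest advantage over all free devices in discrimination [2]. However, zero-discord states, uncorrelated states and Markovian channels form non-convex sets. In such theories, a resource inside the convex hull of the free set reveals itself only when used several times.

Salazar et al. [3] approached this problem through star resource theories. They split a star-shaped free set into convex sections and quantify a resource by a geometric mean of its robustnesses to those sections. Their comb theorem gives the exact advantage against an opponent who must use a prescribed section in each slot. This differs from the advantage over all free devices, since even a free device can beat that opponent.

For the advantage over all free devices, only partial results are known. Kuroiwa et al. [4] proved that every resource state gives some multi-copy advantage. They also obtained an exact formula when the task may depend on the convex subset holding the opponent. Turner, Guţă and Adesso [5] showed that two copies suffice for some advantage, and that the robustness bounds the multi-copy advantage from above.

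The closest quantitative results come from composite hypothesis testing, where matrix geometric means give bounds [6]. Bunth and Vrana [7] treated commuting families exactly. Frenkel, Mosonyi, Vrana and Weiner [8] asked which operators have all their tensor powers dominated by those of a given set. They answered this for commuting sets and for sets of two elements.

This article settles the general case. Let $\mathcal A_n$ be the best advantage of $n$ uses of a channel $\Theta$ over all free channels. When the free Jamiołkowski states have full rank, we prove

$$\lim_{n\to\infty}\mathcal A_n^{1/n}=\inf\{\lambda:\ J_\Theta\le\lambda\,\mathbb G[S]\ \text{ for some loop } S \text{ of free devices}\},$$

where $\mathbb G$ is the matrix geometric mean of prediction theory [9]. Singular free devices are covered by a limit. The formula involves only single-copy matrices and requires no star shape, fortress or sections.

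The mean $\mathbb G$ is classical and also appears in complex interpolation of families of norms [10]. Our contribution is to show that these means are the only obstruction to an advantage. The proof combines Poletsky's disc theorem [11], the Ohsawa–Takegoshi theorem [12] used in the manner of Demailly [13], and averaging over purifications as in [14].

The work is organized as follows. Section 2 fixes the setting, and Section 3 presents the quantifier and its operational interpretations. Section 4 gives applications, and Section 5 discusses the scope of the results. The longer proofs are in the appendices.

## 2 Setting the scene

### 2.1 Quantum formalism

We identify a channel $\Phi$ from dimension $d_A$ to dimension $d_B$ with its Jamiołkowski state $J_\Phi=(\mathrm{id}\otimes\Phi)(|\Psi_+\rangle\langle\Psi_+|)$, a matrix of size $d=d_Ad_B$. The set of all channels is $\mathcal S$. States are the case $d_A=1$, and measurements are channels with classical output.

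The operator, Hilbert–Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. For positive semidefinite $C,S$, put $\lambda(C|S)=\inf\{\lambda\ge0:C\le\lambda S\}$. For invertible $W$,

$$\lambda(XX^\dagger|WW^\dagger)=\|W^{-1}X\|^2. \tag{1}$$

An *$n$-slot game* is a quantum comb followed by a measurement and a rule that declares a win or a loss. This includes the comb discrimination games of [3]. With $\Phi$ in every slot, the winning probability is $P(\Phi)=\mathrm{Tr}[TJ_\Phi^{\otimes n}]$ for some $T\ge0$ [15].

Conversely, suppose that for some state $\omega$ of the $n$ reference systems,

$$0\le T\le d_A^n\,\omega\otimes I. \tag{2}$$

Then $T$ is realized by a *parallel* game. One prepares $d_A^{n/2}(\omega^{1/2}\otimes I)|\Psi_+\rangle^{\otimes n}$, applies the channels, and measures the effect $d_A^{-n}\omega^{-1/2}T\omega^{-1/2}$. In particular, every $T\ge0$ is proportional to a game.

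### 2.2 Geometric fundamentals

Let $\mathbb T$ be the unit circle and $\oint$ the uniform average over it. An *analytic disc* is a map holomorphic near the closed unit disc. A function on $\mathbb C^N$ is *plurisubharmonic* if it is upper semicontinuous and subharmonic on complex lines. The strict sublevel sets of such a function are pseudoconvex.

We use three published results.

**Fact 1 (Wiener–Masani, Helson–Lowdenslager [9]).** Let $S$ be a measurable matrix function on $\mathbb T$ with $aI\le S\le bI$ and $a>0$. There is a holomorphic matrix function $W$ on the open unit disc, with $W$ and $W^{-1}$ bounded, whose boundary values satisfy $WW^\dagger=S$ almost everywhere. It is unique up to a constant unitary factor on the right.

**Fact 2 (Poletsky, Bu–Schachermayer [11]).** Let $h:\mathbb C^N\to[0,\infty)$ be continuous. Then $v(X)=\inf_\phi\oint h\circ\phi$ is plurisubharmonic, where the infimum runs over analytic discs with $\phi(0)=X$.

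**Fact 3 (Ohsawa–Takegoshi, with Błocki's constant [12]).** Let $\mathcal D\subset\mathbb C^N$ be a pseudoconvex domain on which $|z_N|<R$. Every holomorphic $f$ on $\mathcal D'=\mathcal D\cap\{z_N=0\}$ has a holomorphic extension $\tilde f$ to $\mathcal D$ with $\int_{\mathcal D}|\tilde f|^2\le\pi R^2\int_{\mathcal D'}|f|^2$.

### 2.3 Quantum resource theories

A free set is any non-empty compact $\mathcal F\subseteq\mathcal S$. The generalized robustness is given by $1+\mathcal R(\Theta|\mathcal F)=\min_{\Phi\in\mathcal F}\lambda(J_\Theta|J_\Phi)$. For convex sections $\mathcal F_1,\dots,\mathcal F_M\subseteq\mathcal F$, Theorem 4 of [3] states that

$$\sup_{\text{games}}\frac{P(\Theta,\dots,\Theta)}{\max_{\Phi_k\in\mathcal F_k}P(\Phi_1,\dots,\Phi_M)}=\prod_{k=1}^M\big[1+\mathcal R(\Theta|\mathcal F_k)\big]. \tag{3}$$

As in the multi-copy tasks of [4,5], we let the opponent see the game, choose any free device, and use it in all slots. The advantage is then

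$$\mathcal A_n(\Theta|\mathcal F)=\sup_{n\text{-slot games}}\frac{P(\Theta)}{\max_{\Phi\in\mathcal F}P(\Phi)}.$$

It is useful to drop normalization. Throughout, $C\ne0$ is a positive semidefinite $d\times d$ matrix, and $\mathcal K$ is a non-empty compact set of positive semidefinite $d\times d$ matrices. By Section 2.1, the advantage is a special case of

$$\mathcal A_n(C|\mathcal K)=\sup\big\{\mathrm{Tr}[TC^{\otimes n}]:\ T\ge0,\ \mathrm{Tr}[TS^{\otimes n}]\le1\ \ \forall S\in\mathcal K\big\}. \tag{4}$$

We call such a $T$ *feasible*. Tensor products of feasible operators are feasible, so Fekete's lemma gives

$$\lim_n\mathcal A_n^{1/n}=\sup_n\mathcal A_n^{1/n}\in(0,\infty]. \tag{5}$$

If every $S\in\mathcal K$ satisfies $S\le cS'$ for some $S'\in\mathcal K'$, then rescaling $T$ gives

$$\mathcal A_n(C|\mathcal K')\le c^n\mathcal A_n(C|\mathcal K). \tag{6}$$

## 3 Loop robustness

### 3.1 Free set and loops

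A *loop* in $\mathcal K$ is a measurable map $S:\mathbb T\to\mathcal K$. A *step loop* is constant on each of finitely many arcs. Loops need not be continuous, so $\mathcal K$ may be disconnected.

**Definition 1.** Suppose all elements of $\mathcal K$ are positive definite. The *Wiener–Masani mean* of a loop $S$ is $\mathbb G[S]=W(0)W(0)^\dagger$, with $W$ as in Fact 1.

By uniqueness of $W$, this mean respects tensor products and invertible congruences. For commuting values it equals $\exp\oint\ln S$. For a loop with two values it is therefore their weighted Kubo–Ando geometric mean.

A bounded holomorphic function equals, at the origin, the average of its boundary values. Hence $\|T^{1/2}W(0)^{\otimes n}\|_2^2\le\oint\|T^{1/2}W^{\otimes n}\|_2^2$ for all $T\ge0$, which means

$$\mathbb G[S]^{\otimes n}\le\oint S^{\otimes n}. \tag{7}$$

The star shape matters only for finite-$n$ estimates, through the following condition.

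**Definition 2.** For $\delta>0$, the set $\mathcal K$ is *$\delta$-regular* if for all $S\in\mathcal K$ and $\epsilon\in(0,1]$ some $S'\in\mathcal K$ satisfies $S'\ge(1-\epsilon)S+\epsilon\delta I$.

A star domain with a center $\ge\delta I$ is $\delta$-regular. So is any set whose elements are all $\ge\delta I$, and any finite union of $\delta$-regular sets.

### 3.2 Monotone and free operations

**Definition 3.** If all elements of $\mathcal K$ are positive definite, the *loop robustness* is

$$\Gamma(C|\mathcal K)=\inf_{S\text{ a loop in }\mathcal K}\lambda\big(C\,\big|\,\mathbb G[S]\big).$$

Otherwise, $\Gamma(C|\mathcal K)=\sup_{\epsilon>0}\Gamma(C|\mathcal K+\epsilon I)$.

The quantifier of [3] is a geometric mean of robustnesses, whereas $\Gamma$ is a robustness with respect to a geometric mean. Appendix B.3 proves the following properties.

**Proposition 1.** *For every free set $\mathcal F$:*

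1. *$\Gamma(\Theta|\mathcal F)\ge\min_{\Phi\in\mathcal F}\|J_\Theta^{1/2}J_\Phi^{1/2}\|_1^{-2}$, and $\Gamma(\Theta|\mathcal F)=1$ if and only if $\Theta\in\mathcal F$.*
2. *$\Gamma$ does not increase under any superchannel that maps $\mathcal F$ into itself.*
3. *$1+\mathcal R(\Theta|\mathrm{Conv}\,\mathcal F)\le\Gamma(\Theta|\mathcal F)\le1+\mathcal R(\Theta|\mathcal F)$.*
4. *$\Gamma$ and each $\mathcal A_n$ are multiplicative for $\Theta_1\otimes\Theta_2$ relative to $\{\Phi_1\otimes\Phi_2:\Phi_k\in\mathcal F_k\}$, for any free sets $\mathcal F_1,\mathcal F_2$.*

By item 3, $\Gamma$ reduces to $1+\mathcal R$ in convex theories. Equation (3) is the case of item 4 with $n=1$ and convex factors.

### 3.3 Universal operational interpretation

#### 3.3.1 Advantage over all free devices

The main result is proved in Appendix B.1.

**Theorem 1.** *For all $C$ and $\mathcal K$, and in particular for every channel and every free set,*

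$$\lim_{n\to\infty}\mathcal A_n(C|\mathcal K)^{1/n}=\Gamma(C|\mathcal K).$$

*Step loops suffice in Definition 3. If $\mathcal K$ is $\delta$-regular and its elements are $\le bI$, then for every $n\ge1$,*

$$\frac{\Gamma(C|\mathcal K)^n}{K_n}\le\mathcal A_n(C|\mathcal K)\le\Gamma(C|\mathcal K)^n,\qquad K_n=\Big[\frac{21\,d^3\,b\,(n+1)^4}{\delta}\Big]^{d^2}. \tag{8}$$

For free sets one may take $b=1$.

Each game certifies a lower bound on $\Gamma$. In the positive definite case each loop certifies an upper bound, and the theorem says that the two kinds of certificate meet. By (8), $\frac1n\ln\mathcal A_n$ approximates $\ln\Gamma$ within the explicit error $\frac1n\ln K_n$.

#### 3.3.2 Trade-off between winning probabilities

A large ratio may come with a small winning probability. To account for this, fix $r\ge0$. Let $P_n(r)$ be the supremum of $P(\Theta)$ over $n$-slot games that every free device wins with probability at most $e^{-nr}$. Put

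$$\mathcal K_r=\mathcal S\cup e^r\mathcal F,\qquad D_n=\binom{n+d^2-1}{n}\le(n+1)^{d^2}.$$

**Theorem 2.** *For every channel $\Theta$, free set $\mathcal F$ and $r\ge0$,*

$$\lim_{n\to\infty}P_n(r)^{1/n}=\Gamma(\Theta|\mathcal K_r),$$

*and parallel games attain this rate. If $\mathcal F$ is $\delta$-regular, then, with $b=e^r$ in $K_n$,*

$$\frac{\Gamma(\Theta|\mathcal K_r)^n}{D_nK_n}\le P_n(r)\le\Gamma(\Theta|\mathcal K_r)^n.$$

The proof is in Appendix B.2.

The number $-\ln\Gamma(\Theta|\mathcal K_r)$ is the strong converse exponent for testing $\Theta$ against the composite i.i.d. alternative $\mathcal F$. This exponent was known for a pair of states [16] and for commuting sets of full-rank alternative states [7]. For a pair of channels it is given by a regularized divergence [17], for which Schmitt and Sutter recently found a variational formula with unbounded reference dimension [18]. The strong converse property for composite i.i.d. states is established in [19]. We know of no earlier single-copy formula for the exponent with a general non-commuting set.

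> **Summary 1: Operational meaning of the loop robustness**
>
> 1. The advantage over all free devices grows at rate exactly $\Gamma$.
> 2. For star domains with a full-rank center, the correction to $\Gamma^n$ is at most polynomial.
> 3. The same quantifier, evaluated on $\mathcal S\cup e^r\mathcal F$, gives the trade-off between winning probabilities.

## 4 Applications

### 4.1 Quantum discord

Let $\Omega_0$ be the set of all two-qubit states with zero discord on the first qubit. These are the states that commute with $\mathbf n\cdot\boldsymbol\sigma\otimes I$ for some unit vector $\mathbf n$. They form a non-commuting star domain with center $I/4$, so (8) applies.

**Theorem 3.** *Let $\rho$ be Bell-diagonal with weights $p_1\ge p_2\ge p_3\ge p_4>0$. Then $\Gamma(\rho|\Omega_0)$ is given by the first applicable line of*

$$\Gamma(\rho|\Omega_0)=\begin{cases}2\big(p_1+\sqrt{p_2p_3p_4/p_1}\big),&p_2p_3\le p_1p_4,\\[2pt] 2\big(p_4+\sqrt{p_1p_2p_3/p_4}\big),&p_1p_2p_3\le4p_4^3,\\[2pt] 2\big(p_1+p_2p_3/p_1\big),&2p_2p_3\le p_1^2,\\[2pt] 3\,(2p_1p_2p_3)^{1/3},&\text{otherwise.}\end{cases}$$

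The proof is in Appendix C. For comparison, $1+\mathcal R(\rho|\Omega_0)=2(p_1+p_3)$; see [20] and Appendix C.

The Werner state with weights $(\frac12,\frac16,\frac16,\frac16)$ is separable, so it lies in $\mathrm{Conv}\,\Omega_0$. For this state,

$$\mathcal A_1=1,\qquad\Gamma=1+\frac1{3\sqrt3},\qquad1+\mathcal R=\frac43.$$

One copy gives no advantage, while many copies give an exponential one. The rate lies strictly below the robustness bound of [5]. It therefore also lies strictly below the per-slot value of (3), for any choice of sections.

### 4.2 Total correlations

Let $\mathcal F$ be the set of product states of $m$ parties with dimensions $d_j$. For $0<\eta<1$, let $\mathcal F_\eta$ consist of the products whose factors satisfy $\tau_j\ge\eta I/d_j$. By (7), the mean of a loop in $\mathcal F_\eta$ obeys

$$\bigotimes_j\mathbb G[\tau_j]\le\bigotimes_j\oint\tau_j\in\mathcal F.$$

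Thus $\Gamma(\rho|\mathcal F_\eta)\ge1+\mathcal R(\rho|\mathcal F)$. Theorem 1 and (6) give $\Gamma(\rho|\mathcal F)\ge(1-\eta)^m\,\Gamma(\rho|\mathcal F_\eta)$. Letting $\eta\to0$ yields $\Gamma=1+\mathcal R$, so here the robustness bound is tight. This special case is also accessible through universal permutation-invariant states, as in [21].

### 4.3 Domination of tensor powers

Frenkel et al. [8] ask for a description of the set $\mathcal C(\mathcal K)$ of all $C\ge0$ such that

$$\mathrm{Tr}[TC^{\otimes n}]\le\max_{S\in\mathcal K}\mathrm{Tr}[TS^{\otimes n}]\quad\text{for all }n\text{ and all }T\ge0.$$

In particular, they ask for a construction of a subset containing all its maximal elements.

**Corollary 1.** *If $\mathcal K$ is a compact set of positive definite matrices, then $C\in\mathcal C(\mathcal K)$ if and only if $0\le C\le G$ for some limit $G$ of Wiener–Masani means of step loops in $\mathcal K$. For general compact $\mathcal K$, one has $\mathcal C(\mathcal K)=\bigcap_{\epsilon>0}\mathcal C(\mathcal K+\epsilon I)$.*

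*Proof.* By (5) and Theorem 1, a non-zero $C$ lies in $\mathcal C(\mathcal K)$ exactly when $\Gamma(C|\mathcal K)\le1$. This gives the second statement.

In the positive definite case, $\Gamma\le1$ provides step loops with $C\le(1+1/j)\,\mathbb G[S_j]$. These means are bounded by (7), so a subsequence converges to a suitable $G$. The converse follows from (7). ∎

Iterated two-variable means cannot replace loops. For $0<c<1$, let $\mathcal F$ be the circle of qubit states

$$S(z)=\frac12\begin{pmatrix}1&c\bar z\\cz&1\end{pmatrix},\quad z\in\mathbb T,\qquad\text{with}\qquad W(z)=\frac1{\sqrt2}\begin{pmatrix}1&0\\cz&\sqrt{1-c^2}\end{pmatrix}.$$

Then $\mathbb G[S]=\frac12\mathrm{diag}(1,1-c^2)$. For $\rho=|0\rangle\langle0|$, this loop and the feasible operator $T=2\rho$ show that $\Gamma(\rho|\mathcal F)=2$.

Every element of $\mathcal F$ has determinant $(1-c^2)/4$ and is fixed by $G\mapsto\sigma_1\bar G\sigma_1$. Weighted Kubo–Ando means and limits preserve both properties. Any $G$ built in this way has equal diagonal entries $x\ge\sqrt{\det G}$, so

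$$\lambda(\rho|G)=\frac{x}{\det G}\ge\frac{2}{\sqrt{1-c^2}}.$$

As $c\to1$, the best bound from iterated means diverges, while the true rate stays equal to $2$.

## 5 Discussion

In convex theories, the robustness is the advantage over all free devices. Theorem 1 identifies the quantity that plays this role for an arbitrary compact free set. Both ingredients proposed in [3] have a place in the answer. Geometric means appear, taken over the free devices themselves, and the star shape controls the corrections at finite $n$.

The results have limits. The formula uses only $d\times d$ matrices, but we give no bound on the number of arcs and do not claim that an optimal loop exists. The polynomial $K_n$ is not optimized. Infinite dimensions and the distance-based game of [3] are not treated. Bounding the number of arcs needed for a given accuracy is a natural next problem.

## Appendix A: From polynomials to games

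The following lemma uses the averaging idea behind post-selection and random purification [14]. Part (b) rests on a de Finetti reduction for channels, whose classical counterpart is in [22].

**Lemma 1.**

*(a) For every homogeneous holomorphic polynomial $p$ of degree $n$ on $d\times d$ matrices, there is $T\ge0$ such that for all $X$,*

$$\mathrm{Tr}[T(XX^\dagger)^{\otimes n}]=\int|p(XU)|^2\,dU\ge\frac{|p(X)|^2}{D_n},$$

*where $dU$ is the Haar probability measure on unitaries.*

*(b) Suppose $T\ge0$ and $\mathrm{Tr}[TJ_\Lambda^{\otimes n}]\le1$ for all $\Lambda\in\mathcal S$. Then some parallel game has $P(\Lambda)=\mathrm{Tr}[TJ_\Lambda^{\otimes n}]/D_n$ for all $\Lambda$.*

*Proof.* Let $k\le l$. By Schur–Weyl duality, every $Z:\mathbb C^k\to\mathbb C^l$ satisfies $Z^{\otimes n}=\bigoplus_\nu\pi_\nu(Z)\otimes I_{m_\nu}$. Here $\nu$ runs over Young diagrams with $n$ boxes and at most $k$ rows. The matrix $\pi_\nu(Z)$ has size $l_\nu\times k_\nu$, and $\pi_\nu$ respects products and adjoints. The Cauchy identity gives $\sum_\nu k_\nu l_\nu=\binom{n+kl-1}{n}$.

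Let $V=UV_0$, with $V_0:\mathbb C^k\to\mathbb C^l$ a fixed isometry and $U$ Haar random. Since $\pi_\nu(V_0)$ is an isometry, Schur orthogonality gives, for any $k_\nu\times l_\nu$ matrices $Q_\nu$,

$$\int\Big|\sum_\nu\mathrm{Tr}[Q_\nu\pi_\nu(V)]\Big|^2dV=\sum_\nu\frac{\|Q_\nu\|_2^2}{l_\nu}. \tag{9}$$

Any $l_\nu\times k_\nu$ isometries $Y_\nu$ have $\|Y_\nu\|_2^2=k_\nu$. The Cauchy–Schwarz inequality then gives

$$\Big|\sum_\nu\mathrm{Tr}[Q_\nu Y_\nu]\Big|^2\le\binom{n+kl-1}{n}\sum_\nu\frac{\|Q_\nu\|_2^2}{l_\nu}. \tag{10}$$

(a) Take $k=l=d$. Since $p(X)$ is linear in $X^{\otimes n}$, we can write $p(X)=\sum_\nu\mathrm{Tr}[P_\nu\pi_\nu(X)]$. Set

$$T=\bigoplus_\nu\frac{P_\nu^\dagger P_\nu\otimes I_{m_\nu}}{l_\nu m_\nu},$$

and apply (9) and (10) with $Q_\nu=P_\nu\pi_\nu(X)$ and $Y_\nu=I$.

(b) Averaging $T$ over permutations of the slots does not change its values on tensor powers, so assume $T$ is invariant. Semidefinite duality [23] gives

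$$\min\{\mathrm{Tr}\,\omega:\ T\le d_A^n\,\omega\otimes I\}=\max\{\mathrm{Tr}[TJ]:\ J\ge0,\ \mathrm{Tr}_{B^n}J=I/d_A^n\}.$$

By (2), it suffices to bound the right side by $D_n$. We may choose an optimal $J$ that is permutation invariant.

Take $k=d_A$ and $l=d_Bd$, so that $kl=d^2$. To a map $Y:(\mathbb C^k)^{\otimes n}\to(\mathbb C^l)^{\otimes n}$ associate the square matrix $\check Y$ with entries

$$\langle\mathbf a,\mathbf b|\check Y|\mathbf e\rangle=d_A^{-n/2}\langle\mathbf b,\mathbf e|Y|\mathbf a\rangle.$$

If $Y=V^{\otimes n}$, then $\check Y\check Y^\dagger=J_\Lambda^{\otimes n}$, where $\Lambda$ is the channel with Stinespring isometry $V$.

If instead $\check Y=J^{1/2}$, the marginal condition on $J$ makes $Y$ an isometry. This $Y$ commutes with permutations, so $Y=\bigoplus_\nu Y_\nu\otimes I_{m_\nu}$ with isometries $Y_\nu$.

On maps of this block form, each entry of $T^{1/2}\check Y$ is a functional $\sum_\nu\mathrm{Tr}[Q_\nu Y_\nu]$. Applying (9) and (10) to each entry and summing gives

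$$\mathrm{Tr}[TJ]=\|T^{1/2}J^{1/2}\|_2^2\le D_n\int\mathrm{Tr}[TJ_\Lambda^{\otimes n}]\,dV\le D_n.\qquad∎$$

## Appendix B: Proofs for the general theory

### B.1 Proof of Theorem 1

In Steps 1–4, assume $aI\le S\le bI$ for all $S\in\mathcal K$, with $a>0$. Identify $d\times d$ matrices with $\mathbb C^N$, $N=d^2$, using the Hilbert–Schmidt inner product.

**Step 1: loops bound the advantage.** If $C\le\lambda\,\mathbb G[S]$ and $T$ is feasible, then (7) gives $\mathrm{Tr}[TC^{\otimes n}]\le\lambda^n$. Hence $\mathcal A_n\le\Gamma^n$.

**Step 2: discs give loops.** Define

$$h(X)=\min_{S\in\mathcal K}\|S^{-1/2}X\|.$$

This function satisfies

$$h(\zeta X)=|\zeta|h(X),\qquad h(X)\ge\frac{\|X\|}{\sqrt b},\qquad|h(X)-h(Y)|\le\frac{\|X-Y\|}{\sqrt a}.$$

Let $v$ be the plurisubharmonic function obtained from $h$ by Fact 2. Rescaling discs gives $v(\zeta X)=|\zeta|v(X)$. Constant discs and the inequality $\|\phi(0)\|\le\oint\|\phi\|$ give

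$$\|X\|/\sqrt b\le v(X)\le h(X). \tag{11}$$

Fix an analytic disc with $\phi(0)=C^{1/2}$, and fix $\eta>0$. Divide $\mathbb T$ into finitely many arcs, on each of which $\phi$ varies by at most $\eta\sqrt a$ in operator norm. On each arc, choose a point $z_j$ and let $S(z)$ be a minimizer in the definition of $h(\phi(z_j))$. This step loop satisfies

$$\|S^{-1/2}\phi\|\le h\circ\phi+2\eta\quad\text{on }\mathbb T.$$

Let $W$ be its factor from Fact 1. The function $W^{-1}\phi$ is bounded and holomorphic. Using (1) at the origin and on the circle,

$$\lambda(C|\mathbb G[S])^{1/2}=\|W(0)^{-1}\phi(0)\|\le\oint\|W^{-1}\phi\|=\oint\|S^{-1/2}\phi\|\le\oint h\circ\phi+2\eta.$$

Write $\Gamma_{\rm step}$ for the infimum over step loops. Optimizing over $\phi$ and $\eta$ yields

$$\Gamma\le\Gamma_{\rm step}\le v(C^{1/2})^2. \tag{12}$$

**Step 3: a separating polynomial.** This step is a quantitative form of Siciak's approximation of homogeneous plurisubharmonic functions by polynomials [13].

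The set $\mathcal D=\{v<1\}$ is a pseudoconvex domain, star-shaped about $0$. The same holds for its intersection with any complex linear subspace. By (11), $\mathcal D$ lies in the open Euclidean ball of radius $R=\sqrt{db}$.

Put $X_0=C^{1/2}/v(C^{1/2})$. The complex line through $X_0$ meets $\mathcal D$ in the disc $\{\zeta X_0:|\zeta|<1\}$. On this disc, the function $f(\zeta X_0)=\zeta^n$ has $\int|f|^2\le\pi R^2$.

Choose orthonormal coordinates with first axis along $X_0$, and apply Fact 3 successively $N-1$ times. This gives a holomorphic extension $\tilde f$ on $\mathcal D$ with

$$\int_{\mathcal D}|\tilde f|^2\le(\pi db)^N.$$

Let $p$ be the degree-$n$ part of the Taylor series of $\tilde f$ at $0$. Then $p(X_0)=1$, so

$$p(C^{1/2})=v(C^{1/2})^n. \tag{13}$$

Now let $h(X)\le1$, $t=n/(n+1)$ and $z\in\mathbb T$. By the Lipschitz bound, $h<1$ on the open Euclidean ball of radius $\varrho=\sqrt a/(n+1)$ around $tzX$. This ball therefore lies in $\mathcal D$, and its volume is $\pi^N\varrho^{2N}/N!$. The sub-mean inequality for $|\tilde f|^2$ gives

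$$|\tilde f(tzX)|^2\le N!\,(db/a)^N(n+1)^{2N}.$$

Cauchy's formula reads $t^np(X)=\oint z^{-n}\tilde f(tzX)$, and $t^{-n}\le e$. Hence

$$|p(X)|^2\le B:=e^2N!\,(db/a)^N(n+1)^{2N}\quad\text{whenever }h(X)\le1. \tag{14}$$

**Step 4: the polynomial gives a game.** Take $T$ from Lemma 1(a). For $S\in\mathcal K$ and unitary $U$, we have $h(S^{1/2}U)\le1$. By (14), $T/B$ is therefore feasible. Lemma 1(a), together with (13) and (12), gives

$$\mathcal A_n\ge\frac{v(C^{1/2})^{2n}}{BD_n}\ge\frac{\Gamma_{\rm step}^n}{BD_n}\ge\frac{\Gamma^n}{BD_n}. \tag{15}$$

The factor $BD_n$ is polynomial in $n$. With Step 1, this proves $\lim_n\mathcal A_n^{1/n}=\Gamma=\Gamma_{\rm step}$.

**Step 5: singular elements.** Let $\mathcal K$ be arbitrary. By (6), $\mathcal A_n(C|\mathcal K+\epsilon I)\le\mathcal A_n(C|\mathcal K)$.

Conversely, a fixed $T$ feasible for $\mathcal K$ satisfies $\mathrm{Tr}[T(S+\epsilon I)^{\otimes n}]\le1+O(\epsilon)$ uniformly on $\mathcal K$. Hence $\mathcal A_n(C|\mathcal K)=\sup_\epsilon\mathcal A_n(C|\mathcal K+\epsilon I)$. Exchanging the two suprema,

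$$\sup_n\mathcal A_n(C|\mathcal K)^{1/n}=\sup_{\epsilon>0}\Gamma(C|\mathcal K+\epsilon I).$$

With (5), this proves the limit formula and the upper bound in (8).

**Step 6: regular sets.** Let $\mathcal K$ be $\delta$-regular, and put $\epsilon=1/(n+1)$. The set $\mathcal K'=\{S\in\mathcal K:S\ge\epsilon\delta I\}$ is compact and non-empty. Every $S\in\mathcal K$ satisfies $S\le S'/(1-\epsilon)$ for some $S'\in\mathcal K'$. So (6) gives

$$\mathcal A_n(C|\mathcal K)\ge\mathcal A_n(C|\mathcal K')/e.$$

Since $\mathcal K'\subseteq\mathcal K$, the limit formula gives $\Gamma(C|\mathcal K')\ge\Gamma(C|\mathcal K)$. Now apply (15) to $\mathcal K'$ with $a=\delta/(n+1)$. The total loss is

$$eBD_n\le e^3N^N(db/\delta)^N(n+1)^{4N}\le K_n.\qquad∎$$

### B.2 Proof of Theorem 2

A game admissible for $P_n(r)$ satisfies $P(\Lambda)\le1$ on $\mathcal S$ and $e^{nr}P(\Phi)\le1$ on $\mathcal F$. Its operator is therefore feasible for $\mathcal K_r$.

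Conversely, Lemma 1(b) turns any $T$ feasible for $\mathcal K_r$ into an admissible parallel game, at the cost of a factor $D_n$. Thus

$$\mathcal A_n(\Theta|\mathcal K_r)/D_n\le P_n(r)\le\mathcal A_n(\Theta|\mathcal K_r),$$

and Theorem 1 gives the limit.

If $\mathcal F$ is $\delta$-regular, then $\delta\le1/d$, because its elements have unit trace. The set $\mathcal S$ is convex and contains $I/d$, so it is $\delta$-regular. So is $e^r\mathcal F$, and hence $\mathcal K_r$. Equation (8) completes the proof. ∎

### B.3 Proof of Proposition 1

By Theorem 1, it suffices to argue with $\mathcal A_n$.

1. Apply Lemma 1(a) to $p(X)=(\mathrm{Tr}[J_\Theta^{1/2}X])^n$. We have $p(J_\Theta^{1/2})=1$ and $|p(J_\Phi^{1/2}U)|\le\|J_\Theta^{1/2}J_\Phi^{1/2}\|_1^n$, which gives the bound. By compactness, the bound exceeds $1$ if $\Theta\notin\mathcal F$. If $\Theta\in\mathcal F$, then $\mathcal A_n=1$.

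2. A superchannel acts on Jamiołkowski states as a completely positive map $\mathcal L$ [15]. If $\mathcal L(\mathcal F)\subseteq\mathcal F$ and $T$ is feasible, then $(\mathcal L^\dagger)^{\otimes n}(T)$ is feasible. Its value on $\Theta$ equals the value of $T$ on $\mathcal L(\Theta)$.

3. The lower bound equals $\mathcal A_1$ [2], so (5) applies. The upper bound, as in [5], follows by taking tensor powers of $J_\Theta\le\lambda J_\Phi$.

4. Products of feasible operators give "$\ge$". For the converse, let $T$ be feasible for the product set, and assume both $a_k=\mathcal A_n(\Theta_k|\mathcal F_k)$ are finite. Contracting $T$ with $J_{\Phi_2}^{\otimes n}$, for any $\Phi_2\in\mathcal F_2$, gives an operator feasible for $\mathcal F_1$. Hence contracting $T/a_1$ with $J_{\Theta_1}^{\otimes n}$ gives an operator feasible for $\mathcal F_2$. The value of $T$ is thus at most $a_1a_2$. ∎

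## Appendix C: Quantum discord

Let $\psi_1,\dots,\psi_4$ be the Bell vectors, ordered as the $p_i$. Let $Q$ be the set of probability vectors with $q_1\ge q_2\ge q_3\ge q_4$, and write $s=q_1+q_2$. With the convention $0^0=1$, put

$$\gamma(s)=\max_{\alpha,\beta\ge0,\ \alpha+\beta=1/2}\alpha^s\beta^{1-s}=\tfrac12s^s(1-s)^{1-s}.$$

We first show that

$$\Gamma(\rho|\Omega_0)=\max_{q\in Q}\frac{\prod_ip_i^{q_i}}{\gamma(s)}. \tag{16}$$

**Upper bound.** Bell-diagonal states with weights $(\alpha,\alpha,\beta,\beta)$, in any order, have the form $\frac14(I+t\,\sigma_i\otimes\sigma_i)$. They lie in $\Omega_0$.

Let $T$ be feasible. Consider the strings of $n$ Bell vectors of a fixed type, whose decreasing rearrangement is $q$. One of the free states above gives each such string the weight $\gamma(s)^n$. The diagonal entries of $T$ on these strings therefore sum to at most $\gamma(s)^{-n}$.

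By the rearrangement inequality, $\rho^{\otimes n}$ gives each such string a weight at most $\prod_ip_i^{nq_i}$. There are at most $(n+1)^3$ types, so Theorem 1 gives "$\le$" in (16).

**Lower bound.** Let $\Delta_k(S)$ be the leading $k\times k$ minor of $S$ in the ordered Bell basis. It equals the expectation of $S^{\otimes k}$ in the normalized vector $\psi_1\wedge\dots\wedge\psi_k$.

Take $q\in Q$ with all $nq_i$ integers, and put $q_5=0$. Let $T$ be the tensor product, over $k$, of $n(q_k-q_{k+1})$ copies of the projector onto that vector. It acts on $n$ systems, and

$$\mathrm{Tr}[TS^{\otimes n}]=g(S)^n,\qquad g(S)=\prod_{k=1}^4\Delta_k(S)^{q_k-q_{k+1}},\qquad g(\rho)=\prod_ip_i^{q_i}.$$

Let $S\in\Omega_0$ commute with $Z=\mathbf n\cdot\boldsymbol\sigma\otimes I$. Let $\vartheta$ be the spin flip, that is, complex conjugation followed by $\sigma_2\otimes\sigma_2$. It is an antiunitary involution that fixes each Bell vector up to a sign and anticommutes with $Z$.

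The matrices $S$ and $\vartheta S\vartheta$ have the same minors $\Delta_k$. By log-concavity of the determinant, $S'=\frac12(S+\vartheta S\vartheta)$ satisfies $\Delta_k(S')\ge\Delta_k(S)$.

The state $S'$ commutes with both $Z$ and $\vartheta$, and $\vartheta$ exchanges the two eigenspaces of $Z$. Its spectrum is therefore $(\alpha,\alpha,\beta,\beta)$, with $\alpha\ge\beta$ and $\alpha+\beta=\frac12$. By interlacing, $\Delta_k(S')$ is at most the product of the $k$ largest eigenvalues. Hence

$$g(S)\le\alpha^s\beta^{1-s}\le\gamma(s).$$

So $T/\gamma(s)^n$ is feasible. Rational $q$ are dense in $Q$, which gives "$\ge$" in (16).

The same symmetrization gives the robustness. If $\rho\le\lambda S$, then $\rho\le\lambda S'$, so $p_1\le\lambda\alpha$ and $p_3\le\lambda\beta$. Thus $\lambda\ge2(p_1+p_3)$, with equality for weights proportional to $(p_1,p_1,p_3,p_3)$.

**Evaluation.** At fixed $s\in[\frac12,1]$, moving weight from $q_2$ to $q_1$ does not decrease the objective in (16). We may therefore take

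$$q=(s-m,\,m,\,m,\,1-s-m),\qquad\frac{1-s}2\le m\le\min\Big\{\frac s2,\,1-s\Big\}.$$

Then

$$\prod_ip_i^{q_i}=p_1^s\,p_4^{1-s}\Big(\frac{p_2p_3}{p_1p_4}\Big)^m.$$

For $x,y>0$, the function $x^sy^{1-s}/\gamma(s)$ is log-concave. Its maximum is $2(x+y)$, attained at $s=x/(x+y)$.

If $p_2p_3\le p_1p_4$, the smallest $m$ is optimal. This gives $x=p_1$ and $y=\sqrt{p_2p_3p_4/p_1}\le x$, which is the first line of Theorem 3.

Otherwise the largest $m$ is optimal. The objective is then log-concave in $s$ and has two pieces.

- On $[\frac12,\frac23]$, we have $x=\sqrt{p_1p_2p_3/p_4}$ and $y=p_4\le x$. The stationary point lies in this interval exactly when $p_1p_2p_3\le4p_4^3$.
- On $[\frac23,1]$, we have $x=p_1$ and $y=p_2p_3/p_1$. The stationary point lies in this interval exactly when $2p_2p_3\le p_1^2$.

These give the second and third lines. If neither condition holds, the maximum is at $s=\frac23$. There $q=(\frac13,\frac13,\frac13,0)$, and the value is $3(2p_1p_2p_3)^{1/3}$. ∎
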